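\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\rb}{\bar r}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{P\'olya's inequality for the Neumann Laplacian\\ on slender and flat solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded open set, and let $N(\lambda)$ count its Neumann eigenvalues below $\lambda$. P\'olya's conjecture says that the leading term of Weyl's law is a lower bound at every energy:
\begin{equation}\label{eq:polya}
N(\lambda)\ge W(\lambda):=w_d|\Omega|\lambda^{d/2},\qquad w_d=\frac{\omega_d}{(2\pi)^d}.
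\end{equation}
Here $\omega_d$ is the volume of the unit ball. We prove \eqref{eq:polya} for a large class of solids of revolution in every dimension $d\ge3$. The class is defined by a single inequality between volumes, and places no condition on topology or regularity.

The conjecture holds for tiling domains \cite{Polya,Kellner}. Kr\"oger \cite{Kroger} proved it for all domains up to the factor $2/(d+2)$. In the plane it is known for the disk \cite{FLPS} and for annuli \cite{DS}, and Tang and Wang \cite{TW} recently proved it for all simply connected Lipschitz domains. Much less is known for $d\ge3$. Apart from tiling domains, the cases we are aware of are balls \cite{FLPS2,Li1}, spherical shells \cite{Li2}, certain Cartesian products \cite{Laptev,HW}, and pieces that tile one of these. The proofs for balls and shells use explicit eigenfunctions, which are not available even for a solid torus.

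Consider first a solid in $\R^3$ obtained by rotating a plane set $D$ about an axis. Let $\rb$ be the distance from the centroid of $D$ to the axis. Theorem \ref{thm:3} states that \eqref{eq:polya} holds for all $\lambda$ as soon as
\[
|D|\le\varepsilon\,\rb^{\,2},
\]
where $\varepsilon>0$ is an absolute constant. This covers slender rings of arbitrary cross-section, all sufficiently flat convex bodies of revolution, and thin-walled vessels.

Theorem \ref{thm:d} treats all dimensions $d\ge3$. It needs the hypothesis only locally, and it adds a positive term of boundary order $\lambda^{(d-1)/2}$. Both theorems are deduced from Theorem \ref{thm:all}, a lower bound for $N(\lambda)$ that is valid for every solid of revolution and has the sharp leading term.

The proof treats the angular momentum as a real parameter and studies the values $\nu_j$ at which an eigenvalue crosses the level $\lambda$. Then $N(\lambda)$ equals $2\sum\nu_j$ up to rounding errors. We compare the $\nu_j$ with numbers $\tilde\nu_j\le\nu_j$ that come from a matrix Schr\"odinger operator on the line. One trace formula bounds $\sum\tilde\nu_j$ from below, with Weyl's constant. This does not suffice, because the rounding errors are of boundary order and may all have the wrong sign.

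The main step is to show that $\sum(\nu_j-\tilde\nu_j)$ is itself at least of boundary order. A second trace formula bounds $\sum\tilde\nu_j^3$ from above, and trial functions bound $\sum\nu_j^3$ from below. The two bounds have the same volume term. Their difference is a quadratic form in the indicator function of $D$, and we check that its symbol is positive.

Reading angular momenta as eigenvalues of a one-dimensional operator, and applying trace formulas to them, is an idea of Glaser, Grosse and Martin \cite{GGM}. Absorbing the other variables into a matrix potential is due to Laptev and Weidl \cite{LW}. Averaging over plane waves is Kr\"oger's method \cite{Kroger,Laptev}. Remainders in trace inequalities for compressions, similar to the one used here, appear in \cite{LS}.

We do not prove the conjecture for all solids of revolution. Our constants are effective but small, and we have not tried to optimize them. Section \ref{sec:rest} describes what is missing.

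\part{The Neumann counting function of a solid of revolution}

\section{The counting function}

For a bounded open set $\Omega$, we define $N(\lambda)$ as the supremum of the dimensions of the subspaces of $H^1(\Omega)$ on which
\[
\int_\Omega\bigl(|\nabla u|^2-\lambda|u|^2\bigr)
\]
is negative definite. Thus $N(\lambda)$ is the number of min--max values $0=\mu_0\le\mu_1\le\dots$ of the Neumann Laplacian that lie strictly below $\lambda$. For Lipschitz domains these are the eigenvalues. For irregular sets $N(\lambda)$ may be infinite.

Throughout the paper
\[
d\ge3,\qquad m=d-1,\qquad n=d-2.
\]
A \emph{solid of revolution} is a nonempty bounded open set $\Omega\subset\R^2\times\R^n$ that is invariant under rotations of the factor $\R^2$. It may meet the axis $\{0\}\times\R^n$. Its \emph{meridian section} is
\[
D=\{x=(r,z)\in\R^m:\ r>0,\ (r,0,z)\in\Omega\}.
\]
We put $\rb=|D|^{-1}\int_Dr\,dx$, so that $|\Omega|=2\pi\rb\,|D|$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

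\section{The three-dimensional case}

\begin{thm}\label{thm:3}
There is an absolute constant $\varepsilon>0$ with the following property. If a solid of revolution $\Omega\subset\R^3$ satisfies $|D|\le\varepsilon\rb^{\,2}$, then
\[
N(\lambda)>\frac{|\Omega|}{6\pi^2}\lambda^{3/2}\quad\text{for all }\lambda>0.
\]
In particular, $\mu_k<(6\pi^2k/|\Omega|)^{2/3}$ for all $k\ge1$.
\end{thm}

Here are three families to which the theorem applies.
\begin{enumerate}
\item \emph{Rings.} Take any bounded open plane set $D$, possibly with holes, and place it at distance at least $\sqrt{|D|/\varepsilon}$ from the axis. The required distance depends only on the area of $D$. A round solid torus with radii $b<R$ is covered when $\pi b^2\le\varepsilon R^2$.
\item \emph{Flat convex bodies.} A convex body of revolution of radius $R$ and height $H$ has $|D|\le RH$ and $\rb\ge R/3$. It is covered when $H\le\varepsilon R/9$. This includes all sufficiently oblate spheroids, lenses and cones.
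\item \emph{Thin walls.} The $\delta$-neighbourhood of a smooth compact surface of revolution is covered for small $\delta$, since $|D|\to0$ while $\rb$ has a positive limit.
\end{enumerate}

\section{Arbitrary dimension}

Define the length $a=a(D)$ by
\[
a^m=\sup_{x\in\R^m}|D\cap B(x,\rb)|.
\]

\begin{thm}\label{thm:d}
For each $d\ge3$ there are $\varepsilon_d>0$ and $c_d>0$ such that every solid of revolution $\Omega\subset\R^d$ with $a\le\varepsilon_d\rb$ satisfies
\[
N(\lambda)\ge W(\lambda)\Bigl(1+\frac{c_d}{1+a\sqrt\lambda}\Bigr)\quad\text{for all }\lambda>0.
\]
\end{thm}

Since $a^m\le|D|$, Theorem \ref{thm:3} is a special case. The local form of the hypothesis also admits thin-walled pipes of arbitrary length.

\begin{rem}
For a round solid torus with radii $b\ll R$ and for $b\sqrt\lambda\ge1$, the additional term is comparable to $Rb\lambda$, and hence to $|\partial\Omega|\lambda$. This is the order of the second term of Weyl's law.
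\end{rem}

\section{A bound for all solids of revolution}

For $h\in\R^m$ put
\[
S_D(h)=\int_{\{x\in D:\ x+h\notin D\}}r\,dx.
\]
Up to the factor $2\pi$, this is the volume swept out by the part of $D$ that leaves $D$ under the shift by $h$.

\begin{thm}\label{thm:all}
Let $\Omega\subset\R^d$ be any solid of revolution. For all $\lambda>0$ and $|h|\le\lambda^{-1/2}$,
\[
N(\lambda)\ge W(\lambda)+c\,S_D(h)\,\lambda^{d/2}-C\,|D|\,\lambda^{(d-1)/2}.
\]
\end{thm}

For regular $D$ and $|h|=\lambda^{-1/2}$, both corrections are of order $\lambda^{(d-1)/2}$. The positive one carries the weight $r$ and the negative one does not. This is the reason for the hypothesis of Theorem \ref{thm:d}.

\section{The remaining solids}\label{sec:rest}

This section is heuristic and is not used later. Let $d=3$ and let $\Omega$ be smooth. There are about $|D|\lambda/4\pi$ crossing values $\nu_j$, and rounding costs at most one eigenvalue for each of them. The divergence theorem gives $2\pi|D|=\int_\Omega r^{-1}\le|\partial\Omega|$. So the worst possible rounding error is at most $2/\pi$ times the second Weyl term $|\partial\Omega|\lambda/16\pi$.

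To treat all solids of revolution along these lines, one would have to recover this fraction of the second term at every energy. Our argument recovers a fixed but much smaller fraction.

\part{Proofs of Theorems \ref{thm:d} and \ref{thm:all}}

Both statements are invariant under dilations, so we take $\lambda=1$ and write $N=N(1)$. For a bounded open set $D\subset\{r>0\}$ we put
\begin{equation}\label{eq:WD}
W_D=2\pi w_d\int_Dr\,dx=\frac{w_n}{n+2}\int_Dr\,dx.
\end{equation}
The second equality holds because $\omega_{n+2}=2\pi\omega_n/(n+2)$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

\section{Two auxiliary lemmas}

The first lemma is the computation on which the proof rests. Let $\kappa(p)=\sqrt{(1-|p|^2)_+}$. For $\xi\in\R^m$ and $\eta\in\R^n$ define
\[
J(\xi)=\int_{\R^m}\kappa(p)\,\kappa(p+\xi)^2\,dp,\qquad
I(\eta)=\int_{\{p\in\R^n:\ |p|<1,\ |p+\eta|<1\}}\bigl(1-p\cdot(p+\eta)\bigr)^2dp.
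\]

\begin{lem}\label{lem:symbol}
For all $\xi=(\tau,\eta)\in\R\times\R^n$,
\[
G(\xi):=\frac32J(0)-\frac12J(\xi)-\frac{3\pi}8I(\eta)\ge c\min(|\xi|^2,1).
\]
\end{lem}

\begin{proof}
Since $\int_{-b}^b(b^2-s^2)^{3/2}ds=\frac{3\pi}8b^4$, we have $J(0)=\frac{3\pi}8I(0)$. Both $J$ and $I$ are radial. Hence $G(\xi)=g_n(|\xi|)-l_n(|\eta|)$, where
\[
g_n(|\xi|)=\tfrac12\bigl(J(0)-J(\xi)\bigr),\qquad l_n(|\eta|)=\tfrac{3\pi}8\bigl(I(\eta)-I(0)\bigr).
\]
The function $J$ is a convolution of two radially nonincreasing functions, so $g_n$ is nondecreasing. It therefore suffices to find $\theta\in(0,1)$ such that
\begin{equation}\label{eq:gl}
l_n(q)\le\theta g_n(q),\qquad g_n(q)\ge c\min(q^2,1)\qquad(q\ge0).
\end{equation}

\medskip\noindent\textbf{1.} Let $n\ge2$. Freeze $n-1$ components $p''$ of $p$ that are orthogonal to the shift, put $b=\sqrt{1-|p''|^2}$, and rescale the remaining components by $b$. This gives
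\[
g_n(q)=\int_{|p''|<1}b^5g_1(q/b)\,dp'',\qquad l_n(q)=\int_{|p''|<1}b^5l_1(q/b)\,dp''.
\]
So we only need to prove \eqref{eq:gl} for $n=1$.

\medskip\noindent\textbf{2.} Let $n=1$ and $0\le q\le2$. With $s=p+q/2$,
\[
I(q)=\int_{|s|<1-q/2}\Bigl(1+\frac{q^2}4-s^2\Bigr)^2ds=\frac{16}{15}+\frac23q^2-\frac13q^3-\frac1{30}q^5.
\]
Therefore
\begin{equation}\label{eq:l1}
l_1(q)\le\frac\pi4q^2-\frac\pi8q^3\qquad(0\le q\le2).
\end{equation}
For $q\ge2$ we have $l_1(q)=-2\pi/5$ and $g_1(q)=\pi/5$.

To compute $g_1$, write $\kappa(p+\xi)^2=1-|p+\xi|^2+(|p+\xi|^2-1)_+$ and use $\int_{\R^2}\kappa=2\pi/3$. Integrating first in the direction of $\xi$, we get
\begin{equation}\label{eq:g1}
g_1(q)=\frac\pi3q^2-\frac12\int_{-1}^1b^4e(q/b)\,ds,\qquad b=\sqrt{1-s^2},
\end{equation}
where
\[
e(x)=\int_{-1}^1\sqrt{1-p^2}\,\bigl((p+x)^2-1\bigr)_+dp.
\]

\medskip\noindent\textbf{3.} We claim that
\begin{equation}\label{eq:e}
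e(x)\le0.38\,x^2+\tfrac12x^3\qquad(x\ge0).
\end{equation}
For $x\ge2$ we have $e(x)=\frac\pi2x^2-\frac{3\pi}8$. The right side of \eqref{eq:e} minus this expression exceeds $0.4$ at $x=2$ and increases afterwards.

For $x\le2$, substitute $p=1-xt$ and use $\sqrt{2-xt}\le\sqrt2\,(1-xt/4)$:
\[
e(x)=x^{5/2}\int_0^1\sqrt t\,(1-t)\sqrt{2-xt}\,\bigl(2+x(1-t)\bigr)dt
\le\frac{8\sqrt2}{15}x^{5/2}\Bigl(1+\frac{5x}{28}-\frac{x^2}{42}\Bigr).
\]
Since $8\sqrt2/15<0.7543$, it remains to check, with $y=\sqrt x$, that
\[
f(y)=0.38+\frac{y^2}2-0.7543\Bigl(y+\frac{5y^3}{28}-\frac{y^5}{42}\Bigr)
\]
is positive on $[0,\sqrt2]$. The maximum of $\frac{15}{14}y-\frac{10}{21}y^3$ over $y\ge0$ is $5\sqrt3/14<1$, so $f$ is convex. Moreover $f(1.1)>0.0049$ and $-0.012<f'(1.1)<0$. The tangent at $1.1$ gives $f>0.0049-0.012\cdot0.32>0$ on $[0,\sqrt2]$. This proves \eqref{eq:e}.

\medskip\noindent\textbf{4.} Insert \eqref{eq:e} into \eqref{eq:g1}, using $\int b^2ds=4/3$ and $\int b\,ds=\pi/2$. We obtain
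\[
\Bigl(\frac\pi4+\delta\Bigr)q^2-\frac\pi8q^3\le g_1(q)\le\frac\pi3q^2,\qquad\delta=\frac23\Bigl(\frac\pi8-0.38\Bigr)>0.
\]
By \eqref{eq:l1}, $l_1\le g_1-\delta q^2\le(1-3\delta/\pi)g_1$ on $[0,2]$. For $q\ge2$ we have $l_1<0<g_1$. Finally, $g_1\ge\frac\pi8q^2$ on $[0,1]$, and $g_1$ is nondecreasing. This proves \eqref{eq:gl}.
\end{proof}

The second lemma is a form of Kr\"oger's argument. We use it only at low energies.

\begin{lem}\label{lem:sparse}
For every nonempty bounded open set $\Omega\subset\R^d$,
\[
N\ge\frac{c\,|\Omega|}{\sup_y|\Omega\cap B(y,1)|}.
\]
\end{lem}

\begin{proof}
Assume $N<\infty$. Let $\Pi$ be the spectral projection of the Neumann Laplacian for the interval $[0,1)$. For $e_p(y)=e^{ip\cdot y}$ the spectral theorem gives
\[
\|\Pi e_p\|^2\ge\|e_p\|^2-\|\nabla e_p\|^2=(1-|p|^2)|\Omega|.
\]
Fix a nonzero smooth function $\psi\ge0$ with compact support in the open unit ball. Put $\Gamma=\int\psi(p)\langle\cdot,e_p\rangle e_p\,dp$ in $L^2(\Omega)$. Then $c|\Omega|\le\tr\Pi\Gamma\le N\|\Gamma\|$. The kernel of $\Gamma$ is a fixed Schwartz function of $y-y'$. Schur's test gives $\|\Gamma\|\le C\sup_y|\Omega\cap B(y,1)|$.
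\end{proof}

\section{Trace inequalities}

We use three known results. In the first two, $F$ is a bounded measurable function on $\R$ with compact support and with values in the Hermitian matrices of some fixed size. No sign condition is imposed on $F$. Let $\beta_1\ge\beta_2\ge\dots$ be the positive eigenvalues of $d^2/dt^2+F(t)$, repeated according to multiplicity.

\medskip\noindent\textbf{(T1) The first trace inequality.}
\[
\sum_j\beta_j^{1/2}\ge\frac14\int\tr F(t)\,dt.
\]

\noindent\textbf{(T2) The second trace inequality.}
\[
\sum_j\beta_j^{3/2}\le\frac3{16}\int\tr F(t)^2\,dt.
\]

For smooth $F$, these are the first two matrix Buslaev--Faddeev--Zakharov trace formulas of \cite[Section 1]{LW}, with the nonnegative integrals over the continuous spectrum omitted. The scalar case of (T1) goes back to \cite{GGM,Schmincke}.

The general case follows by mollification. The mollified potentials are uniformly bounded and supported in a fixed interval, so their numbers of positive eigenvalues are uniformly bounded. They converge to $F$ in $L^1$. Since $H^1(\R)\subset L^\infty(\R)$, each max--min value converges.

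\medskip\noindent\textbf{(T3) The Araki--Lieb--Thirring inequality} \cite{Araki}. We need only one choice of exponents: for bounded nonnegative operators $X$ and $Y$ in a Hilbert space,
\[
\tr\bigl(Y^{1/2}XY^{1/2}\bigr)^3\le\tr\bigl(Y^{3/4}X^{3/2}Y^{3/4}\bigr)^2.
\]

\section{Separation of the angle}\label{sec:angle}

We first treat a solid on which $r$ varies by a bounded factor. We allow a potential $U$, which will later absorb localization errors. In Sections \ref{sec:angle}--\ref{sec:third} we fix the following data:
\begin{itemize}
\item a number $R\ge1$;
\item a bounded open set $D\subset\{R<r<3R\}$, with solid of revolution $\Omega$;
\item a bounded measurable function $U=U(r)\ge0$.
\end{itemize}
Let $N_U$ be the negative index of the form $\int_\Omega(|\nabla u|^2+(U-1)|u|^2)$ on $H^1(\Omega)$. Put
\[
\E=|D|+R\int_DU\,dx.
\]

\begin{prop}\label{prop:piece}
For all $|h|\le1$ we have $N_U\ge W_D+c\,S_D(h)-C\E$.
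\end{prop}

The proof occupies this section and the next two. We may assume that $N_U<\infty$.

In the Hilbert space $L^2(D,r^{-1}dx)$ consider the form
\[
\fa[v]=\int_D\Bigl((1-U)|v|^2-|\nabla v|^2-\frac{3R}{r^2}|v|^2\Bigr)r\,dx,\qquad v\in H^1(D).
\]
It is bounded above and closed. Let $A$ be the associated self-adjoint operator. The term containing $3R$ is included to pay for rounding.

For $u=ve^{i\ell\phi}$ with $\ell\in\mathbb Z$,
\begin{equation}\label{eq:sector}
\int_\Omega\bigl(|\nabla u|^2+(U-1)|u|^2\bigr)=2\pi\bigl((\ell^2-3R)\|v\|^2-\fa[v]\bigr).
\end{equation}
Taking $\ell=0$, we see that the positive spectrum of $A$ consists of finitely many eigenvalues $\alpha_1\ge\alpha_2\ge\dots$, counted with multiplicity. Put $\nu_j=\sqrt{\alpha_j+3R}$. Since $\fa[v]+3R\|v\|^2\le9R^2\|v\|^2$, we have $1<\nu_j\le3R$.

By \eqref{eq:sector}, the sector $\ell$ contains at least $\#\{j:\nu_j>|\ell|\}$ negative directions. Different sectors are orthogonal for the form. Hence
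\[
N_U\ge\sum_j\#\{\ell\in\mathbb Z:|\ell|<\nu_j\}\ge\sum_j(2\nu_j-1).
\]
Now $(2\nu_j-1)^2=4\alpha_j+4(3R-\nu_j)+1>4\alpha_j$. Therefore
\begin{equation}\label{eq:Nalpha}
N_U\ge2\sum_j\alpha_j^{1/2},\qquad0<\alpha_j\le9R^2.
\end{equation}

\section{Comparison with an operator on the line}

Put $t=\log r$ and $D_r=\{z:(r,z)\in D\}$. Then $\|v\|^2=\iint|v|^2dz\,dt$ and
\begin{equation}\label{eq:at}
\fa[v]=\iint\Bigl(r^2\bigl(|v|^2-|\nabla_zv|^2\bigr)-(3R+r^2U)|v|^2-|\partial_tv|^2\Bigr)dz\,dt,
\end{equation}
where $z$ ranges over $D_r$.

Let $\K\subset L^2(\R^n)$ be the space of functions whose Fourier transforms are supported in the closed unit ball. Define operators $P_r$, $Q_r$ and $F(t)$ in $\K$ by
\[
\langle P_rf,f\rangle=\int_{D_r}|f|^2,\qquad
\langle Q_rf,f\rangle=\int_{D_r}\bigl(|f|^2-|\nabla f|^2\bigr),\qquad
F(t)=r^2Q_r-(3R+r^2U)P_r.
\]
Let $\chi_r$ be the indicator function of $D_r$. In the Fourier representation, $Q_r$ has the kernel
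\[
(2\pi)^{-n}(1-p\cdot p')\,\hat\chi_r(p-p'),\qquad|p|,|p'|<1.
\]
The kernel of $P_r$ is the same without the factor $1-p\cdot p'$. Since $P_r\ge0$ and $Q_r=P_r-\sum_kp_kP_rp_k$, both operators have trace norm at most $C|D_r|$. Moreover,
\[
\tr P_r=w_n|D_r|,\qquad\tr Q_r=\frac{2w_n}{n+2}|D_r|,\qquad
\tr Q_r^2=(2\pi)^{-2n}\int I(\eta)|\hat\chi_r(\eta)|^2d\eta.
\]
By \eqref{eq:WD}, the first two formulas give
\begin{equation}\label{eq:trF}
\frac12\int\tr F\,dt=W_D-\frac{w_n}2\int_D\Bigl(\frac{3R}r+rU\Bigr)dx\ge W_D-C\E.
\end{equation}
Let $\varphi$ be the function on $\R^m$ that equals $r^{3/2}$ on $D$ and vanishes elsewhere. The third formula and Plancherel's theorem in $r$ give
\begin{equation}\label{eq:M}
M:=\frac3{16}\int\tr(r^2Q_r)^2dt=(2\pi)^{-2m}\int_{\R^m}\frac{3\pi}8I(\eta)\,|\hat\varphi(\xi)|^2d\xi,\qquad\xi=(\tau,\eta).
\end{equation}

Take a finite-dimensional subspace $\K'\subset\K$. Let $F'$ and $Q'_r$ be the compressions of $F$ and $Q_r$ to it. Let $\beta_j$ be the positive eigenvalues of $d^2/dt^2+F'$ in $L^2(\R;\K')$. We claim that $\alpha_j$ exists whenever $\beta_j$ does, and that
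\begin{equation}\label{eq:dom}
\beta_j\le\alpha_j.
\end{equation}
Indeed, let $v\ne0$ lie in the span of the first $j$ eigenfunctions. Extending the integral of $|\partial_tv|^2$ in \eqref{eq:at} to all of $\R\times\R^n$ can only decrease the right side. Hence
\[
\fa[v|_D]\ge\beta_j\iint_{\R\times\R^n}|v|^2dz\,dt\ge\beta_j\bigl\|v|_D\bigr\|^2.
\]
The middle term is positive, so restriction to $D$ is injective on this span. The max--min principle now gives \eqref{eq:dom}.

The function
\[
\Phi(x)=x^{1/2}-\frac{x^{3/2}}{27R^2}
\]
is nonnegative and increasing on $[0,9R^2]$. Thus $\sum\Phi(\alpha_j)\ge\sum\Phi(\beta_j)$. We bound $\sum\beta_j^{1/2}$ by (T1). Since $F'\le r^2Q'_r$, the max--min principle and (T2), applied to $r^2Q'_r$, give $\sum\beta_j^{3/2}\le M$. Therefore
\[
\sum_j\Phi(\alpha_j)\ge\frac14\int\tr F'\,dt-\frac M{27R^2}.
\]
Let $\K'$ increase to $\K$. By dominated convergence we may replace $F'$ by $F$. Together with \eqref{eq:Nalpha} and \eqref{eq:trF}, this yields
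\begin{equation}\label{eq:key}
N_U\ge W_D-C\E+\frac2{27R^2}\Bigl(\sum_j\alpha_j^{3/2}-M\Bigr).
\end{equation}

\section{The moment of order 3/2}\label{sec:third}

For $p\in\R^m$ with $|p|<1$, let $v_p(x)=re^{ip\cdot x}$. Since $|\nabla v_p|^2=r^2|p|^2+1$,
\begin{equation}\label{eq:vp}
\fa[v_p]=\int_D\bigl(r^3(\kappa(p)^2-U)-(1+3R)r\bigr)dx\ge\kappa(p)^2\int\varphi^2dx-27R^2\E.
\end{equation}
Consider the nonnegative trace class operator
\[
\Gamma=(2\pi)^{-m}\int\kappa(p)\langle\cdot,v_p\rangle v_p\,dp
\]
in $L^2(D,r^{-1}dx)$. Let $A_+$ be the positive part of $A$. Then $\langle A_+v_p,v_p\rangle\ge\fa[v_p]$. Since $\int\kappa^3=J(0)$, inequality \eqref{eq:vp} and Plancherel's theorem give
\begin{equation}\label{eq:AG}
\tr A_+\Gamma\ge(2\pi)^{-2m}J(0)\int|\hat\varphi|^2d\xi-CR^2\E.
\end{equation}

Let $f_j$ be orthonormal eigenfunctions of $A$ for the eigenvalues $\alpha_j$, and put $\gamma_j=\langle\Gamma f_j,f_j\rangle$. Young's inequality gives $\alpha_j\gamma_j\le\frac23\alpha_j^{3/2}+\frac13\gamma_j^3$. Jensen's inequality gives $\gamma_j^3\le\langle\Gamma^3f_j,f_j\rangle$. Hence
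\begin{equation}\label{eq:young}
\sum_j\alpha_j^{3/2}\ge\frac32\tr A_+\Gamma-\frac12\tr\Gamma^3.
\end{equation}

The isometry $v\mapsto r^{-1/2}v$ into $L^2(\R^m)$ carries $\Gamma$ to $Y^{1/2}XY^{1/2}$. Here $X=\kappa(-i\nabla)$, and $Y$ is multiplication by $\varphi^{2/3}$. By (T3),
\[
\tr\Gamma^3\le(2\pi)^{-2m}\iint\kappa(p)^{3/2}\kappa(p')^{3/2}|\hat\varphi(p'-p)|^2dp\,dp'.
\]
We use $2(xy)^{3/2}\le xy^2+x^2y$ and the symmetry between $p$ and $p'$ to obtain
\begin{equation}\label{eq:G3}
\tr\Gamma^3\le(2\pi)^{-2m}\int J(\xi)|\hat\varphi(\xi)|^2d\xi.
\end{equation}
Combining \eqref{eq:M} with \eqref{eq:AG}--\eqref{eq:G3}, we find
\begin{equation}\label{eq:diff}
\sum_j\alpha_j^{3/2}-M\ge(2\pi)^{-2m}\int G(\xi)|\hat\varphi(\xi)|^2d\xi-CR^2\E,
\end{equation}
where $G$ is the function of Lemma \ref{lem:symbol}.

If $|h|\le1$, then $|e^{i\xi\cdot h}-1|^2\le4\min(|\xi|^2,1)$. So Lemma \ref{lem:symbol} implies
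\[
\int G|\hat\varphi|^2d\xi\ge c\int|\varphi(x+h)-\varphi(x)|^2dx
\ge c\int_{\{x\in D:\ x+h\notin D\}}r^3dx\ge cR^2S_D(h).
\]
Substituting this and \eqref{eq:diff} into \eqref{eq:key} proves Proposition \ref{prop:piece}. \qed

\section{Dyadic decomposition}

We now prove Theorem \ref{thm:all}. Let $\Omega$ be any solid of revolution, with meridian section $D$.

\medskip\noindent\textbf{1.} For $i\ge2$, average $|D\cap\{|r-\rho|<1\}|$ over $\rho\in[2^i,\frac32 2^i]$. This produces a radius $\rho_i$ in that interval such that the layer $L_i=\{|r-\rho_i|<1\}$ satisfies
\[
2^i|D\cap L_i|\le4\,\bigl|D\cap\{2^i-1<r<\tfrac32 2^i+1\}\bigr|.
\]
The ranges of $r$ on the right are disjoint for different $i$. Hence
\begin{equation}\label{eq:layers}
\sum_{i\ge2}2^i|D\cap L_i|\le4|D|.
\end{equation}
Let $U=4$ on the union of the layers and $U=0$ elsewhere. Put $D_i=D\cap\{\rho_i<r<\rho_{i+1}\}$, and let $\Omega_i$ be the corresponding solid. Only finitely many $D_i$ are nonempty. Each of them satisfies the assumptions of Section \ref{sec:angle} with $R=2^i$. Denote the corresponding quantities $N_U$ and $\E$ by $N_i$ and $\E_i$. By \eqref{eq:layers}, $\sum\E_i\le25|D|$.

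\medskip\noindent\textbf{2.} On $\Omega_i$ put
\[
\zeta=\sin\vartheta,\qquad\vartheta=\frac\pi2\min(1,\ r-\rho_i,\ \rho_{i+1}-r).
\]
If $u\in H^1(\Omega_i)$, then $\zeta u$, extended by zero, belongs to $H^1(\Omega)$. Outside the layers $\zeta=1$. On the layers,
\[
|\nabla(\zeta u)|^2\le\Bigl(\sin\vartheta\,|\nabla u|+\frac\pi2\cos\vartheta\,|u|\Bigr)^2\le|\nabla u|^2+3|u|^2.
\]
Thus, almost everywhere on $\Omega_i$,
\[
|\nabla(\zeta u)|^2-|\zeta u|^2\le|\nabla u|^2+(U-1)|u|^2.
\]
The sets $\Omega_i$ are disjoint, so $N\ge\sum N_i$.

\medskip\noindent\textbf{3.} Up to a null set, the part of $D$ not covered by the $D_i$ lies in $\{r\le6\}$. Also, if $x\in D_i$ and $x+h\notin D$, then $x+h\notin D_i$. Therefore
\[
\sum_iW_{D_i}\ge W_D-C|D|,\qquad\sum_iS_{D_i}(h)\ge S_D(h)-6|D|.
\]
Summing Proposition \ref{prop:piece} over $i$ gives $N\ge W_D+cS_D(h)-C|D|$ for $|h|\le1$. This is Theorem \ref{thm:all}. \qed

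\section{Choice of the shift}

It remains to prove Theorem \ref{thm:d}. Let $K=(2/\omega_m)^{1/m}$. Assume that $a\le\varepsilon_d\rb$, where $\varepsilon_d\le1/(4K)$. We shall decrease $\varepsilon_d$ twice more.

\medskip\noindent\textbf{1.} The ball $B(0,Ka)\subset\R^m$ has volume $2a^m$ and radius at most $\rb/4$. By the definition of $a$, for each $x$ at most half of the vectors $k$ in this ball satisfy $x+k\in D$. Averaging over $k$, we find a vector with
\[
|k|\le Ka,\qquad S_D(k)\ge\tfrac12\rb\,|D|.
\]
Let $j=\lceil Ka\rceil$ and $h=k/j$, so that $|h|\le1$. Suppose that $x\in D$ and $x+k\notin D$. Then there is an integer $0\le i<j$ with $x+ih\in D$ and $x+(i+1)h\notin D$. For this $i$ we have $r(x)\le r(x+ih)+|k|$. Integrating over $x$ gives $S_D(k)\le jS_D(h)+|k||D|$. Hence
\[
S_D(h)\ge\frac{\rb\,|D|}{4(1+Ka)}.
\]
By Theorem \ref{thm:all}, there are constants $c_1,C_1>0$, depending only on $d$, such that
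\[
N\ge W_D+\Bigl(\frac{c_1\rb}{1+a}-C_1\Bigr)|D|.
\]
Put $L=2C_1/c_1$. If $\rb\ge L(1+a)$, then
\[
N\ge W_D+\frac{c_1\rb\,|D|}{2(1+a)}=W_D\Bigl(1+\frac{c_1}{4\pi w_d(1+a)}\Bigr),
\]
as required.

\medskip\noindent\textbf{2.} Suppose now that $\rb<L(1+a)$. If $\varepsilon_d\le1/(2L)$, this implies $\rb<2L$. A unit ball in $\R^m$ can be covered by $C(1+1/\rb)^m$ balls of radius $\rb$. So it meets $D$ in a set of measure at most
\[
Ca^m(1+1/\rb)^m\le C\varepsilon_d^m(1+2L)^m.
\]
The map $\R^d\to\R^m$ that sends a point to its coordinates $(r,z)$ is $1$-Lipschitz. Each orbit of the rotation group meets a unit ball of $\R^d$ in an arc of length at most $2\pi$. Consequently
\[
\sup_y|\Omega\cap B(y,1)|\le C\varepsilon_d^m(1+2L)^m.
\]
If $\varepsilon_d$ is small enough in terms of $d$, Lemma \ref{lem:sparse} gives $N\ge2w_d|\Omega|=2W_D$.

In both cases the asserted inequality holds with $c_d=\min\bigl(1,c_1/(4\pi w_d)\bigr)$. This proves Theorem \ref{thm:d}, and with it Theorem \ref{thm:3}. \qed

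\end{document}
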